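\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\scO}{\mathcal O}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm0}{Theorem}
\newtheorem{cor0}[thm0]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmple}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rem0}[thm0]{Remark}

\title[Dihedral covers and pencils]{Dihedral covers of $\PP^2$ and pencils:\\ a proof by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Artal, Cogolludo and Tokunaga proved that if $C_1\cup C_2$ is the branch curve of enough
dihedral covers of the plane, then the equations of $C_1$ and $C_2$ satisfy
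$F_2=G_1^2-G_2^2F_1$. We give a short proof by a dimension count on the unresolved double
plane. It allows arbitrary singularities on $C_1$, and shows that one cover suffices once
its order exceeds an explicit bound.
\end{abstract}
\maketitle

\section*{Introduction}

Let $C_1,C_2\subset\PP^2$ be complex curves with reduced equations $F_1,F_2$ of degrees
$d_1,d_2$. A theorem of Artal, Cogolludo and Tokunaga \cite[Theorem~1]{act} says that
$C_1\cup C_2$ can be the branch curve of many dihedral covers, with index $2$ along $C_1$,
only if $C_2$ lies in a pencil spanned by curves of the form $G_1^2$ and $G_2^2F_1$.
The aim of this note is to prove this theorem with fewer tools. Our standing assumptions
are the following.

\begin{enumerate}[(i)]
\item The degree $d_1=2d$ is even.
\item $C_2$ is irreducible, is not a component of $C_1$, and does not meet $\Sing(C_1)$.
\end{enumerate}

In \cite{act} the curve $C_1$ is moreover irreducible with simple singularities, and a parity
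condition is imposed at the points of $C_1\cap C_2$. These conditions will not be used.

Write $D_{2n}=\langle\sigma,\tau\mid\sigma^2=\tau^n=(\sigma\tau)^2=1\rangle$.
By a \emph{$D_{2n}$-cover} we mean the normalization of $\PP^2$ in a Galois extension of
$\CC(\PP^2)$ with this group. It is \emph{branched at $2C_1+nC_2$} if it is unramified outside
$C_1\cup C_2$, with ramification index $2$ along each component of $C_1$ and $n$ along $C_2$.

We shall prove the theorem of \cite{act}, and its corollary, in the following form.

\begin{thm0}\label{thm:main}
Put $N:=d_2(d_1+d_2-6)+4$. Suppose that there is a $D_{2n}$-cover branched at $2C_1+nC_2$ for
one odd $n\ge3$ with $n>N$. Then there is such a cover for every $n\ge1$, and
$$
F_2=G_1^2-G_2^2F_1
$$
for some homogeneous polynomials $G_1,G_2$.
\end{thm0}

\begin{cor0}\label{cor:main}
In this situation $\ZZ/2*\ZZ/2$ is a quotient of $\pi_1(\PP^2\setminus(C_1\cup C_2))$.
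\end{cor0}

\begin{rem0}\label{rem:num}
The hypothesis of \cite{act} is that covers exist for ``enough'' odd $n$. The proof below
shows exactly what is required. A cover with $n\ge3$ odd forces $C_2$ to split into two curves
$C^+,C^-$ on the double plane branched along $C_1$, and forces $n$ to divide
$\nu:=(C^+-C^-)^2$. The conclusion of Theorem~\ref{thm:main} holds if and only if $C_2$ splits
and $\nu=0$.

Remark~3 of \cite{act} (we follow the arXiv version) proposes the criterion $n^2\nmid\nu$ in
place of $n\nmid\nu$. This is correct under a coprimality condition, which is automatic for
smooth $C_1$ (Remark~\ref{rem:square}). It fails in general, even for simple singularities,
by Example~\ref{ex:sharp}. The same example shows that $n>N$ cannot be weakened to $n\ge N$.
\end{rem0}

As in \cite{act}, the main point is the linear equivalence $C^+\sim C^-$. There it is obtained
on the canonical resolution of the double plane. That surface is shown to be simply connected,
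by Brieskorn's simultaneous resolution and the fundamental group of the complement of a smooth
curve, and then the finite generation of its N\'eron--Severi group is applied. We replace all of
this by the inequality
$$
h^0(C^+-C^-)\ge 1+\nu/2,
$$
which comes from comparing two Hilbert functions (Proposition~\ref{prop:key}). No resolution,
topology or structure theorem for the Picard group is needed.

The other ingredients have precedents. Subsection~\ref{ss:dih} reproves the small part of
Tokunaga's theory of dihedral covers \cite{tokunaga1} that we need; see \cite{cp} for a general
structure theory. Reading the pencil off the function $\varphi+\varphi^{-1}$, as we do in
Section~\ref{sec:proof}, is an idea of \cite[\S3]{act}. That conjugate divisors have the same
restriction to the ramification curve is used for another purpose in \cite[\S2]{tokunaga2}, and
testing linear equivalence on an ample curve is a classical method, see \cite{weil}. The case of
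a smooth conic $C_1$ is studied in \cite{at,bs}. Equations of the above type are related to
characters of order two in \cite{acl}, through mixed Hodge theory and Albanese varieties, and to
class groups of double covers in \cite{shirane}.

\section{Preliminaries}

\subsection{The double plane}
\mbox{}

Let $\delta:Z\to\PP^2$ be the double cover given by $w^2=F_1$ in the total space of
$\scO_{\PP^2}(d)$, and let $\sigma$ also denote its involution $w\mapsto-w$. The surface $Z$ is
normal and projective, and it is smooth away from $\delta^{-1}(\Sing(C_1))$. The ramification
curve $R:=\{w=0\}$ is fixed pointwise by $\sigma$ and is mapped isomorphically onto $C_1$. It is
an ample Cartier divisor, since $\scO_Z(R)=\delta^*\scO_{\PP^2}(d)$.

For a Cartier divisor $A$ and an irreducible curve $\Gamma$ on $Z$ we have the integer
\begin{equation}\label{eq:deg}
A\cdot\Gamma=\deg\scO_\Gamma(A)=\chi(\scO_\Gamma(A))-\chi(\scO_\Gamma).
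\end{equation}
This extends to a bilinear pairing between Cartier and Weil divisors, which vanishes if either
argument is principal \cite[Chapter~2]{fulton}. We abbreviate $h^0(A):=\dim H^0(Z,\scO_Z(A))$.
From cohomology we use that $H^1(\PP^2,\scO(j))=0$ for all $j$, and Serre's theorem that
$h^0(A+kR)=\chi(\scO_Z(A+kR))$ for $k\gg0$ \cite[III.5.1 and III.5.3]{hartshorne}.

We say that $C_2$ \emph{splits} if $\delta^*C_2=C^++C^-$ with $C^-=\sigma(C^+)\ne C^+$. By~(ii)
these two curves lie in the smooth part of $Z$, so they are Cartier divisors. In this case we set
$$
D:=C^+-C^-,\qquad \nu:=D\cdot D=2\,D\cdot C^+.
$$
The last equality holds because $\sigma^*D=-D$.

\subsection{Dihedral covers}\label{ss:dih}
\mbox{}

Recall that a cyclic extension $\CC(Z)(\sqrt[n]{\psi})$ of degree $n$ has ramification index
\begin{equation}\label{eq:kummer}
n/\gcd(n,\ord_\Gamma\psi)
\end{equation}
along an irreducible curve $\Gamma\subset Z$. We begin with a sufficient condition for the
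existence of a cover.

\begin{prop}\label{prop:suf}
Let $n\ge1$ and assume that $C_2$ splits. If some $\varphi\in\CC(Z)$ satisfies
$\varphi\,\sigma(\varphi)=1$ and $\dv\varphi=D+nE$ for a Weil divisor $E$, then there is a
$D_{2n}$-cover branched at $2C_1+nC_2$.
\end{prop}

\begin{proof}
Let $\theta^n=\varphi$. As $\ord_{C^+}\varphi$ is prime to $n$, the field $\CC(Z)(\theta)$ has
degree $n$ over $\CC(Z)$. Put $\tau(\theta)=e^{2\pi i/n}\theta$, and extend $\sigma$ by
$\sigma(\theta)=\theta^{-1}$. These automorphisms make $\CC(Z)(\theta)$ a $D_{2n}$-extension of
$\CC(\PP^2)$. By \eqref{eq:kummer}, its ramification index over $Z$ is $n$ along $C^\pm$ and $1$
along all other curves. There are no isolated branch points in $\PP^2$, by purity \cite{zariski}.
\end{proof}

In the opposite direction we only need a numerical condition.

\begin{prop}\label{prop:nec}
If there is a $D_{2n}$-cover branched at $2C_1+nC_2$ with $n\ge3$ odd, then $C_2$ splits and
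$n$ divides $\nu$.
\end{prop}

\begin{proof}
Let $L$ be the function field of the cover. Since $[L:L^\tau]=n$ is odd, the quadratic extension
$L^\tau$ of $\CC(\PP^2)$ ramifies exactly along $C_1$. Hence $L^\tau=\CC(Z)$, and $L/\CC(Z)$ has
ramification index $n$ along the curves over $C_2$ and $1$ along all others. By Kummer theory,
$L=\CC(Z)(\theta)$ with $\tau(\theta)=e^{2\pi i/n}\theta$ and $\psi:=\theta^n\in\CC(Z)$.

Choose a component $C^+$ of $\delta^*C_2$. By \eqref{eq:kummer}, $a:=\ord_{C^+}\psi$ is prime
to $n$. The relation $\tau\sigma=\sigma\tau^{-1}$ shows that $\tau$ fixes
$\theta\,\sigma(\theta)$, so $\psi\,\sigma(\psi)$ is an $n$-th power in $\CC(Z)$. Therefore
$\ord_{\sigma(C^+)}\psi\equiv-a\not\equiv a\pmod n$. Thus $C_2$ splits and, by
\eqref{eq:kummer} again,
\begin{equation}\label{eq:div}
\dv\psi=aD+nE
\end{equation}
for a Weil divisor $E$. Intersecting with the Cartier divisor $D$ gives
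$0=a\nu+n\,(D\cdot E)$, whence $n\mid\nu$.
\end{proof}

\begin{rem}\label{rem:square}
Suppose that $mE$ is Cartier for some $m$ prime to $n$. This happens if the local class groups of
$Z$ are finite of order prime to $n$, and in particular if $C_1$ is smooth. Then \eqref{eq:div}
gives $m^2a^2\nu=n^2(mE)^2$, so $n^2\mid\nu$.
\end{rem}

\section{Split curves on the double plane}

\begin{prop}\label{prop:key}
If $C_2$ splits, then $h^0(D)\ge1+\nu/2$. Consequently $D$ is principal whenever $\nu\ge0$.
\end{prop}

\begin{proof}
The involution exchanges $C^+$ and $C^-$ and is the identity on $R$. So $\scO_Z(C^+)$ and
$\scO_Z(C^-)$ have the same restriction to $R$, that is, $\scO_R(D)\cong\scO_R$. For $k\ge1$,
restriction to $R\cong C_1$ therefore gives two exact sequences with the same quotient:
\begin{gather*}
0\to\scO_Z((k-1)R)\to\scO_Z(kR)\to\scO_{C_1}(kd)\to0,\\
0\to\scO_Z(D+(k-1)R)\to\scO_Z(D+kR)\to\scO_{C_1}(kd)\to0.
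\end{gather*}
The first is exact on global sections, because a section of $\scO_{C_1}(kd)$ extends to $\PP^2$
and can be pulled back to $Z$. Thus, in passing from $k-1$ to $k$, the number $h^0(kR)$ grows by
exactly $h^0(\scO_{C_1}(kd))$, while $h^0(D+kR)$ grows by at most that amount. It follows that
\begin{equation}\label{eq:count}
h^0(D)-1\ \ge\ h^0(D+kR)-h^0(kR)\qquad\text{for all }k\ge0.
\end{equation}

For $k\gg0$ the right-hand side is a difference of Euler characteristics. We compute it by
restricting to $C^+$:
\begin{gather*}
0\to\scO_Z(kR-C^-)\to\scO_Z(D+kR)\to\scO_{C^+}(D+kR)\to0,\\
0\to\scO_Z(kR-C^+)\to\scO_Z(kR)\to\scO_{C^+}(kR)\to0.
\end{gather*}
The two kernels are exchanged by $\sigma$, so their Euler characteristics agree. By
\eqref{eq:deg}, those of the two quotients differ by $D\cdot C^+=\nu/2$. Hence \eqref{eq:count}
becomes $h^0(D)-1\ge\nu/2$.

If $\nu\ge0$, then $D$ is linearly equivalent to an effective divisor. That divisor is zero,
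since $D\cdot R=0$ and $R$ is ample.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Proposition~\ref{prop:nec}, $C_2$ splits and the odd number $n$ divides $\nu/2$. The canonical
bundle of the smooth part of $Z$ is $\delta^*\scO_{\PP^2}(d-3)$, so adjunction gives
$(C^+)^2=2p_a(C^+)-2-(d-3)d_2$. Since $D=2C^+-\delta^*C_2$, we obtain
\begin{equation}\label{eq:bound}
\nu/2=2(C^+)^2-d_2^2=4p_a(C^+)-N\ \ge\ -N.
\end{equation}
As $n>N$, this forces $\nu\ge0$. Only this inequality will be used from now on.

By Proposition~\ref{prop:key}, $D=\dv\varphi$ for some $\varphi\in\CC(Z)$. The function
$\varphi\,\sigma(\varphi)$ has neither zeros nor poles, so after scaling $\varphi$ it equals $1$.
Proposition~\ref{prop:suf}, with $E=0$, now provides the covers for every $n\ge1$.

It remains to find $G_1$ and $G_2$. Along $R$ we have $\varphi^2=\varphi\,\sigma(\varphi)=1$, so
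$\varphi=\pm1$ on each component of $R$. Any two components meet over $\Sing(C_1)$, where
$\varphi$ is regular by~(ii), so the signs agree. Changing the sign of $\varphi$ if necessary, we
may assume that $\varphi=1$ on $R$. The function $t:=(\varphi-1)/(\varphi+1)$ satisfies
$\sigma(t)=-t$, and hence
$$
t=\frac{wG_2}{G_1}
$$
with $G_1,G_2$ coprime homogeneous polynomials. No irreducible factor of $F_1$ divides $G_1$.
Indeed, such a factor has order $2$ along the corresponding component of $R$, whereas $w$ has
order $1$, so $t$ would have a pole there instead of a zero. Therefore the first fraction in
$$
\frac{G_1^2-G_2^2F_1}{G_1^2}=1-t^2=\frac{4}{\varphi+2+\varphi^{-1}}
$$
is in lowest terms. The divisor of zeros of the last fraction is $C^++C^-=\delta^*C_2$. Hence
$G_1^2-G_2^2F_1=cF_2$ with $c\in\CC^*$, and dividing $G_1$ and $G_2$ by $\sqrt c$ completes the
proof. \qed

\medskip

This also proves the equivalence in Remark~\ref{rem:num}. The argument applies whenever $C_2$
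splits and $\nu=0$; conversely, covers for all $n$ force $\nu=0$ by Proposition~\ref{prop:nec}.

\section{The fundamental group}

In \cite[\S4]{act} the infinite dihedral quotient is obtained from the orbifold attached to the
pencil. It can also be seen as the monodromy of $\log\varphi$.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
On $U:=\PP^2\setminus(C_1\cup C_2)$ we regard $\varphi$ as a two-valued holomorphic function
without zeros, whose branches are inverse to each other. Fix a germ $\ell$ of
$\frac1{2\pi i}\log\varphi$ at the base point. Continuation along a loop turns $\ell$ into
$\pm\ell+k$ with $k\in\ZZ$, and the sign and $k$ are unique because $\ell$ is not constant. This
defines a monodromy representation of $\pi_1(U)$ in the group
$\{s\mapsto\pm s+k\}\cong\ZZ/2*\ZZ/2$. A meridian of $C_1$ exchanges the two branches, so it acts
as a reflection. A meridian of $C_2$ acts as a translation by $\pm1$, since
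$\dv\varphi=C^+-C^-$. These two elements generate the group.
\end{proof}

\section{An example}

The following curves are of degenerate torus type. For such decompositions of quartics, which is
the case $n=3$, see \cite{ky}.

\begin{exmple}\label{ex:sharp}
Let $n=2d-1\ge3$, let $Q(x,y,z)$ be a general form of degree $d$, and take
$$
F_1=Q^2-x^nz,\qquad F_2=z.
$$
By Bertini's theorem for the pencil spanned by $Q^2$ and $x^nz$, the curve $C_1$ is smooth away
from $\{Q=xz=0\}$. At the $d$ points $\{Q=z=0\}$ it is smooth and simply tangent to $C_2$. At the
$d$ points $\{Q=x=0\}$ it has singularities of type $\mathbb A_{n-1}$. These are unibranch, so
$C_1$ is irreducible, and all the standing assumptions of \cite{act} hold.

On $Z$ we have $(Q+w)(Q-w)=x^nz$. Thus $Q\pm w$ vanishes on the divisor $C^\pm+nM^\pm$, where
$C^\pm$ lie over $C_2$ and $M^\pm$ lie over $\{x=0\}$. Proposition~\ref{prop:suf}, applied to
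$(Q+w)/(Q-w)$, gives a $D_{2n}$-cover branched at $2C_1+nC_2$.

Here $N=n$ and $C^+\cong\PP^1$, so \eqref{eq:bound} gives $\nu=-2n$, which is not divisible by
$n^2$. Nevertheless $F_2$ has odd degree, so it is not of the form $G_1^2-G_2^2F_1$ with $G_1,G_2$
homogeneous. Hence neither $n\ge N$ nor $n^2\nmid\nu$ can replace the condition $n>N$ in
Theorem~\ref{thm:main}.
\end{exmple}

\end{document}
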